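\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\wlk}{\mathtt{wlk}}
\newcommand{\pth}{\mathtt{pth}}
\newcommand{\ind}{\mathtt{ind}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}

\title{Reaching avoidable paths by counting connected sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An induced path is avoidable if, whenever it is prolonged by one vertex at each end to a longer induced path, the result lies on an induced cycle. In 2020, Gurvich, Krnc, Milani\v{c}, and Vyalyi proved that any induced path can be moved to an avoidable one by successive shifts, and that the same is true of paths and of walks. We give a short proof of their theorem. Among the induced paths reachable by shifts, take one with the largest number of connected vertex sets outside its closed neighborhood. A single inequality shows that it is avoidable. The same count handles paths that need not be induced. The proof uses no induction and no auxiliary graph.

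\smallskip
{\bf MSC codes (2020):} 05C38 (primary), 05C40 (secondary)
\end{abstract}

\section{Introduction}

Graphs are finite and undirected, with loops and parallel edges permitted. A \emph{walk} is a sequence $(v_0,e_1,v_1,\ldots,e_\ell,v_\ell)$, with $\ell\ge0$, in which each edge $e_i$ joins $v_{i-1}$ and $v_i$. It is \emph{closed} if $v_0=v_\ell$, and it is a \emph{path} if no vertex is repeated. A path or cycle is \emph{induced} if no two nonconsecutive vertices on it are adjacent.\footnote{Loops and edge multiplicities are thus irrelevant to being induced. This matches the usage in~\cite{GKMV22}, where every non-loop edge counts as an induced path. For multigraphs the theorem has to be read in this way: if a parallel edge counted as a chord, then a $6$-cycle with a doubled long diagonal would have no avoidable vertex.}

\subsection{Three types of walks}

As in~\cite{GKMV22}, the term \emph{$t$-walk} means walk, path, or induced path when $t$ is $\wlk$, $\pth$, or $\ind$, respectively. The next two definitions refer to a fixed graph and a fixed type $t$.

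\begin{defn}[Extension, closable and avoidable $t$-walk]
A $t$-walk $W'$ is an \emph{extension} of $W$ if removing its first and last vertex and its first and last edge leaves $W$. A $t$-walk is \emph{closable} if it is a subwalk of a closed walk (for $t=\wlk$), of a cycle (for $t=\pth$), or of an induced cycle (for $t=\ind$). It is \emph{avoidable} if all its extensions, if there are any, are closable.
\end{defn}

\begin{defn}[Shift]
From a $t$-walk with at least one edge, remove either the first vertex and edge or the last vertex and edge. The two resulting $t$-walks are \emph{shifts} of one another. A $t$-walk is \emph{reachable} from $W$ if it is obtained from $W$ by zero or more shifts.
\end{defn}

\subsection{Main results}

Our purpose is to give a simple proof of the main theorem of Gurvich, Krnc, Milani\v{c}, and Vyalyi.

\begin{thm}[\cite{GKMV22}]\label{thm:main}
Let $G$ be a graph and let $t\in\{\wlk,\pth,\ind\}$. From each $t$-walk in $G$, an avoidable $t$-walk is reachable.
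\end{thm}

The idea is to count the connected vertex sets that stay clear of the current path. An extension that is not closable offers two shifts, one in each direction. Each of them gains more sets than the other one loses, so at least one of them increases the count.

As a complement, not needed for Theorem~\ref{thm:main}, we show that in an $n$-vertex graph fewer than $n$ shifts suffice for paths, and $2^{O(\sqrt n)}$ shifts suffice for induced paths.

\subsection{Related work}

Theorem~\ref{thm:main} implies that a graph with an induced $k$-vertex path has an avoidable one. For $k=1$ this goes back to Ohtsuki et al.~\cite{OCF76}, and it extends Dirac's theorem on simplicial vertices in chordal graphs~\cite{Dirac61}. Chv\'atal et al.~\cite{CRS02} treated the graphs whose induced cycles have at most $k+2$ vertices. Beisegel et al.~\cite{BCGMS19} settled $k=2$ and conjectured the general statement, which was proved by Bonamy et al.~\cite{BDHT20}.

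The proof in~\cite{BDHT20} is an induction on two statements, one of them with a distinguished vertex. It recurses both by deleting a closed neighborhood and by contracting an edge, and it needs a lemma that lifts avoidability through a contraction. The induced case of Theorem~\ref{thm:main} is proved in~\cite{GKMV22} by the same scheme. Paths are handled there by a reduction through line graphs, and again by an analysis of depth-first search trees. The same authors later reproved the existence statements in the setting of two-rooted graphs, in~\cite{GKMVbeyond} for induced paths and in~\cite{GKMV26} for paths.

Two ideas used below are not new. Shifting away from a vertex, so that it can join a connected set having no neighbor on the path, is the step behind the contraction in~\cite{BDHT20,GKMV22}. Choosing a subgraph so that the components it leaves are large is classical in work on nonseparating paths and cycles~\cite{Tutte63,TT81}. Maximal connected sets and lexicographically maximal component sizes also occur in~\cite{GKMV26}, and Section~\ref{sec:number} is in this tradition. What appears to be new is to count \emph{all} connected sets and to weigh the two opposite shifts against each other. This replaces the induction, its strengthened hypothesis, and the contraction lemma, as well as the line graphs and search trees.

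\subsection{Preliminary definitions and notation}

A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. For a path $P$, the set $N[P]$ consists of the vertices of $P$ and all their neighbors. We suppress edges in the notation for paths. An extension $xPy$ of $P=p_1\ldots p_k$ contains two shifts of $P$, namely
\[
p_2\ldots p_ky \qquad\text{and}\qquad xp_1\ldots p_{k-1}.
\]
For $k=1$ these are the one-vertex paths $y$ and $x$. ``By symmetry'' always refers to exchanging the roles of the two ends of $xPy$, and hence of these two shifts.

\subsection{Structure of the paper}

Sections~\ref{sec:induced}, \ref{sec:paths}, and~\ref{sec:walks} prove the three cases of Theorem~\ref{thm:main}. They are independent of each other and use no outside result. Section~\ref{sec:number} bounds the number of shifts, and Section~\ref{sec:open} lists two questions.

\section{Induced paths}\label{sec:induced}

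We begin with the central case, $t=\ind$.

\begin{thm}\label{thm:induced}
From each induced path in a graph $G$, an avoidable induced path is reachable.
\end{thm}

\begin{proof}
For an induced path $P$, let $\F(P)$ be the family of connected sets disjoint from $N[P]$. Among the induced paths reachable from the given one, choose $P=p_1\ldots p_k$ with $|\F(P)|$ maximum. Suppose that $P$ has an extension $xPy$ that is not closable.

Let $\X$ and $\Y$ consist of the members of $\F(P)$ that contain a neighbor of $x$ and a neighbor of $y$, respectively. No set $S$ belongs to both, since a shortest $x,y$-path with interior in $S$ would complete $xPy$ to an induced cycle. By symmetry, assume that $|\X|\ge|\Y|$, and shift $P$ to $Q=p_2\ldots p_ky$.

The only new vertex of $Q$ is $y$, so $\F(P)\setminus\Y\subseteq\F(Q)$, and in particular $\X\subseteq\F(Q)$. Since $xPy$ is induced, $x\notin N[Q]$. Hence $\F(Q)$ also contains $\{x\}$ and all the sets $S\cup\{x\}$ with $S\in\X$. As $x\in N[P]$, these $|\X|+1$ sets are distinct and lie outside $\F(P)$. Therefore
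\[
|\F(Q)|\ \ge\ |\F(P)|-|\Y|+|\X|+1\ >\ |\F(P)|,
\]
contrary to the choice of $P$.
\end{proof}

\begin{rem}
The proof compares $P$ only with its own shifts, so every local maximum of $|\F|$ is avoidable. For example, in any graph a vertex whose non-neighborhood contains the most connected sets is avoidable. In a chordal graph such a vertex is simplicial.
\end{rem}

\section{Paths}\label{sec:paths}

For $t=\pth$ we repeat the count with $V(P)$ in place of $N[P]$. The vertex released by the shift is now $p_1$ rather than $x$.

\begin{thm}\label{thm:paths}
From each path in a graph $G$, an avoidable path is reachable.
\end{thm}

\begin{proof}
Let $\D(P)$ be the family of connected sets disjoint from $V(P)$, and choose a reachable path $P=p_1\ldots p_k$ with $|\D(P)|$ maximum. Suppose that an extension $xPy$ is not closable. Let $\X$ and $\Y$ consist of the members of $\D(P)$ that contain $x$ and $y$, respectively. No set belongs to both, since an $x,y$-path inside it would complete $xPy$ to a cycle. By symmetry, assume that $|\X|\ge|\Y|$, and shift $P$ to $Q=p_2\ldots p_ky$.

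Then $\D(Q)$ contains all members of $\D(P)\setminus\Y$, as well as the $|\X|+1$ new sets $\{p_1\}$ and $S\cup\{p_1\}$ with $S\in\X$. Thus $|\D(Q)|>|\D(P)|$, a contradiction.
\end{proof}

\section{Walks}\label{sec:walks}

For $t=\wlk$ no shift is needed, as was already noted in~\cite{GKMV22}.

\begin{observation}\label{obs:walks}
All walks are closable, and hence all walks are avoidable.
\end{observation}

\begin{proof}
A walk followed by its reverse is a closed walk.
\end{proof}

Together, Theorems~\ref{thm:induced} and~\ref{thm:paths} and Observation~\ref{obs:walks} prove Theorem~\ref{thm:main}.

\section{The number of shifts}\label{sec:number}

The families counted above can be exponentially large. To obtain algorithms, one can replace their sizes by quantities that are read off from components. We identify a component with its vertex set.

\begin{prop}\label{prop:number}
In a graph $G$ with $n$ vertices,
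\begin{itemize}
\item[(a)] an avoidable path is reachable from each path by fewer than $n$ shifts;
\item[(b)] an avoidable induced path is reachable from each induced path by $2^{O(\sqrt n)}$ shifts.
\end{itemize}
In both cases each successive shift can be found in polynomial time.
\end{prop}

\begin{proof}
Let $P=p_1\ldots p_k$ be the current path. An extension $xPy$ is closable exactly when some component of $G-V(P)$ contains both $x$ and $y$, in case~(a), or some component of $G-N[P]$ contains neighbors of both, in case~(b). So in polynomial time we either confirm that $P$ is avoidable or find an extension $xPy$ that is not closable. In the latter event we shift as follows.

(a) Let $g(P)$ be the largest size of a component of $G-V(P)$ containing a neighbor of $p_1$ or $p_k$, or $0$ if there is none. Let $C$ attain this maximum; it contains at most one of $x,y$. By symmetry we may assume that $y\notin C$ and that $p_1$ has a neighbor in $C$. Indeed, if $C$ contains one of $x,y$, call that vertex $x$, and otherwise let $p_1$ be an endpoint with a neighbor in $C$. Shift to $Q=p_2\ldots p_ky$. The set $C\cup\{p_1\}$ is connected and disjoint from $V(Q)$, and $p_1$ is adjacent to the first vertex of $Q$. Hence $g(Q)>g(P)$. As $0\le g<n$, the bound follows.

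(b) Put $h(P)=\sum_D n^{|D|}$, where $D$ ranges over the components of $G-N[P]$. Let $C$ be a largest component containing a neighbor of $x$ or $y$, with $C=\emptyset$ if there is none. By symmetry, $C$ contains no neighbor of $y$. Shift to $Q=p_2\ldots p_ky$. The set $C\cup\{x\}$ and the components $D$ with $|D|>|C|$ are pairwise disjoint connected sets, all disjoint from $N[Q]$. Since $n^{a+b}\ge n^a+n^b$ for $a,b\ge1$, we get
\[
h(Q)\ \ge\ n^{|C|+1}+\sum_{|D|>|C|}n^{|D|}\ >\ h(P),
\]
where the last inequality holds because $G-N[P]$ has fewer than $n$ components. The value of $h$ is determined by the component sizes, which form a partition of an integer smaller than $n$. An integer $m$ has $2^{O(\sqrt m)}$ partitions~\cite{HR18}, so $h$ takes only $2^{O(\sqrt n)}$ values.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Can the bound in Proposition~\ref{prop:number}(b) be made polynomial? This question from~\cite{GKMV22} is not settled here. When the length of the path is fixed, a shortest sequence of shifts can be found in polynomial time~\cite{PZ21}.
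\item It is conjectured in~\cite{GKMVbeyond} that the three-vertex path with two adjacent roots has an avoidable copy, in the two-rooted sense defined there, in every graph containing it as an induced subgraph. Is there a count of connected sets that proves this?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BCGMS19}
J.~Beisegel, M.~Chudnovsky, V.~Gurvich, M.~Milani\v{c}, and M.~Servatius.
Avoidable vertices and edges in graphs.
In \emph{Algorithms and Data Structures (WADS 2019)}, Springer, 2019. arXiv:1907.12078.

\bibitem{BDHT20}
M.~Bonamy, O.~Defrain, M.~Hatzel, and J.~Thiebaut.
Avoidable paths in graphs.
\emph{Electron. J. Combin.} 27(4):\#P4.46, 2020.

\bibitem{CRS02}
V.~Chv\'atal, I.~Rusu, and R.~Sritharan.
Dirac-type characterizations of graphs without long chordless cycles.
\emph{Discrete Math.} 256:445--448, 2002.

\bibitem{Dirac61}
G.~A. Dirac.
On rigid circuit graphs.
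\emph{Abh. Math. Sem. Univ. Hamburg} 25:71--76, 1961.

\bibitem{GKMV22}
V.~Gurvich, M.~Krnc, M.~Milani\v{c}, and M.~Vyalyi.
Shifting paths to avoidable ones.
\emph{J. Graph Theory} 100:69--83, 2022. arXiv:2008.01128.

\bibitem{GKMVbeyond}
V.~Gurvich, M.~Krnc, M.~Milani\v{c}, and M.~Vyalyi.
Avoidability beyond paths.
arXiv:2208.12803, 2022.

\bibitem{GKMV26}
V.~Gurvich, M.~Krnc, M.~Milani\v{c}, and M.~Vyalyi.
Non-induced inherent graphs.
arXiv:2611.06636, 2026.

\bibitem{HR18}
G.~H. Hardy and S.~Ramanujan.
Asymptotic formulae in combinatory analysis.
\emph{Proc. London Math. Soc. (2)} 17:75--115, 1918.

\bibitem{OCF76}
T.~Ohtsuki, L.~K. Cheung, and T.~Fujisawa.
Minimal triangulation of a graph and optimal pivoting order in a sparse matrix.
\emph{J. Math. Anal. Appl.} 54:622--633, 1976.

\bibitem{PZ21}
C.~Papadopoulos and A.~E. Zisis.
Computing and listing avoidable vertices and paths.
arXiv:2108.07160, 2021.

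\bibitem{TT81}
C.~Thomassen and B.~Toft.
Non-separating induced cycles in graphs.
\emph{J. Combin. Theory Ser. B} 31:199--224, 1981.

\bibitem{Tutte63}
W.~T. Tutte.
How to draw a graph.
\emph{Proc. London Math. Soc. (3)} 13:743--767, 1963.

\end{thebibliography}

\end{document}
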